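# Proof of a Tunable Quantum Mpemba Effect in Isolated Interacting Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the charge distribution of a bath controls the quantum Mpemba effect (QME) in isolated spin chains, in the thermodynamic limit and at all late times. The Hamiltonian contains arbitrary finite-range charge-conserving terms and a density interaction $g/r^\alpha$ of any nonzero strength. Neither integrability nor eigenstate thermalization is assumed. For $1/2<\alpha<7/6$, every charge sector with filling bounded away from 0 and 1 restores the U(1) symmetry of any finite subsystem, with an explicit power-law bound. In a subrange that includes the Coulomb case $\alpha=1$, this gives a QME for subsystems of any size. It also gives a sharp criterion for single-spin preparations that relax to the same state. The late-time control parameter is the weight of the polarized sector, which the charge variance does not determine.

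## I. Introduction

The QME is the reversal, during relaxation, of the order of two states by their distance from equilibrium. In isolated systems it is usually measured by the entanglement asymmetry [1], and it has been observed with trapped ions [2].

In integrable chains the effect is explained by quasiparticles [3]. In symmetric random circuits it has been related to operator spreading [4] and to the slow relaxation of small charge sectors [5].

For non-integrable Hamiltonians, Yu, Jin, Zhang, Xu and Fan [6] proposed tuning the effect through the distribution of the bath over charge sectors. A spectral-width argument and simulations of 15 spins led them to conclude that a smaller charge variance speeds up relaxation. Müller, Pappalardi and Fazio [7] later obtained crossings from hydrodynamic tails, using simulations and classical hydrodynamics. Yamashika and Hamazaki [8] gave a late-time criterion for discrete-time dynamics in terms of Ruelle–Pollicott resonances, which they computed numerically for their chaotic examples.

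The definition of the QME requires the reversed order to persist at all later times. A proof therefore needs an upper bound on relaxation at finite density, valid for arbitrarily long times. The works above do not provide one for non-integrable Hamiltonians, and arguments based on polarized regions [9] give lower bounds. We know of no earlier proof of the QME, in this sense, for such Hamiltonians.

In this work we prove the missing upper bound and use it to decide when the QME occurs. The mechanism is dephasing by distant spins, which Emch and Radin [10] solved for commuting Ising Hamiltonians. Our contribution is to show that it survives arbitrary noncommuting, charge-conserving short-range terms, however strong. The slow state uses the known slowness of polarized backgrounds [5,9]. The locality estimate adapts the Lieb–Robinson method [11] to a Frobenius-type norm, as in Ref. [12]. A related use of a spatially uniform noise mode appears for Lindblad dynamics in Ref. [13].

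## II. Setup

Consider spins 1/2 on $\Lambda=\{-L,\dots,L\}$, with $n_x=(1+\sigma^z_x)/2$ and charge $Q=\sum_xn_x$. The Hamiltonian is

$$
H=\sum_xh_x+H_V,\qquad H_V=\sum_{x<y}V(x-y)\,n_xn_y, \tag{1}
$$

where $V(z)=g|z|^{-\alpha}$, $V(0)=0$ and $g\ne0$. Each $h_x$ is Hermitian, acts on $W_x=\{x,\dots,x+b\}\subset\Lambda$, commutes with $Q$, and has $\|h_x\|\le J$. Nothing else is assumed about these terms.

Following Ref. [6], we split the chain into a fixed finite subsystem $S\ni0$ and a bath of $L_B$ spins, and start from $\rho_S\otimes\rho_B$. Let $\rho_{S,Q}(t)$ be the part of $\rho_S(t)$ that is block diagonal in the subsystem charge. The entanglement asymmetry is

$$
\Delta S(t)=\mathrm{Tr}\,\rho_S(t)\big[\ln\rho_S(t)-\ln\rho_{S,Q}(t)\big].
$$

Two preparations show the QME if, for some finite $t_M$,

$$
\Delta S_1(0)<\Delta S_2(0),\qquad \Delta S_1(t)>\Delta S_2(t)\quad\text{for all }t>t_M. \tag{2}
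$$

Recurrences exclude (2) in a finite chain, so we take $L\to\infty$ at fixed $t$. Our bounds hold for every limit point of $\rho_S(t)$, with the same constants and the same $t_M$.

As in Ref. [6], the bath is uniform within each charge sector. We single out the empty state $|\varnothing\rangle$ and write

$$
\rho_B=w\,|\varnothing\rangle\langle\varnothing|+(1-w)\sum_mp_m\frac{\Pi^B_m}{D_m}. \tag{3}
$$

Here $\Pi^B_m$ projects on bath charge $m$ and $D_m=\mathrm{Tr}\,\Pi_m^B$. The probabilities $p_m$ are arbitrary, except that for some $\eta>0$ their total weight outside $\eta\le m/L_B\le1-\eta$ tends to zero.

**Theorem 1 (symmetry restoration).** *Let $1/2<\alpha<7/6$ and*

$$
0<\gamma<\gamma_*=\frac{2\min(3-2\alpha,\;7-6\alpha)}{2\alpha-1}. \tag{4}
$$

*For every Hamiltonian (1), every $\rho_S$ and every bath (3) with $w=0$,*

$$
\|\rho_S(t)-\rho_{S,Q}(t)\|_1\le Ct^{-\gamma}\qquad(t\ge1). \tag{5}
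$$

*The constant depends only on $\alpha,g,J,b,S,\eta,\gamma$.*

In the Coulomb case $\gamma_*=2$. Some hypothesis beyond charge conservation is needed, since in the nearest-neighbor Ising chain the coherence of a spin is periodic in time.

The idea of the proof is as follows. Spins beyond a distance $R$ produce a potential at the origin with fluctuations of size $R^{1/2-\alpha}$. If $R$ is much larger than $t$, this potential is almost static and almost uniform over the region explored by a local operator. By charge conservation, a uniform potential only multiplies a charged operator by a phase, whatever the local dynamics. That phase is random once $tR^{1/2-\alpha}\gg1$, and the two conditions on $R$ are compatible. Appendix A shows that distant spins may be frozen, and Appendix B averages over them.

Since $g$ can be arbitrarily small, a weaker conclusion holds generically. Let $\mathfrak B$ be the Banach space of translation-invariant, charge-conserving interactions $\Psi=\{\Psi_X\}$ on $\mathbb Z$, with norm $\sum_{X\ni0}e^{|X|}\|\Psi_X\|$.

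**Corollary.** *For a dense $G_\delta$ set of interactions in $\mathfrak B$, every finite subsystem in any state, coupled to the maximally mixed bath, satisfies $T^{-1}\int_0^T\Delta S(t)\,dt\to0$ as $T\to\infty$.*

The proof is in Appendix C.

## III. Analytical Verification

We now fix the one-particle dynamics and leave the interactions arbitrary:

$$
H=\sum_x\big(J_1\sigma^+_x\sigma^-_{x+1}+J_2\sigma^+_x\sigma^-_{x+2}+\text{h.c.}\big)+H_{\rm int}+H_V, \tag{6}
$$

with $J_1>4J_2>0$. The term $H_{\rm int}$ is any sum of uniformly bounded, finite-range, charge-conserving terms that annihilate states with at most one particle. Examples are Ising couplings $n_xn_{x+j}$ and density-dependent hopping.

A single particle has dispersion $\omega(\xi)=2J_1\cos\xi+2J_2\cos2\xi$ and return amplitude $G(t)=\int_{-\pi}^{\pi}e^{-i\omega(\xi)t}\,d\xi/2\pi$. The only critical points are $\xi=0,\pi$, and both are nondegenerate. With $\zeta_\pm=(J_1\pm4J_2)^{-1/2}$, stationary phase gives

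$$
|G(t)|^2=\frac{\zeta_+^2+\zeta_-^2+2\zeta_+\zeta_-\sin4J_1t}{4\pi t}+O(t^{-2}). \tag{7}
$$

Since $\zeta_+\neq\zeta_-$, the product $t|G(t)|^2$ stays between two positive constants at late times. This is the purpose of $J_2$.

Below, $S_{\rm bin}$ is the binary entropy and $|\varnothing_S\rangle$ is the empty state of $S$.

**Theorem 2 (subsystems of any size).** *Let $H$ be as in (6), with $1/2<\alpha<15/14$. Let preparation 2 consist of any $\rho_S$ with $\Delta S_2(0)>0$ and any bath (3) with $w=0$. Let preparation 1 consist of*

$$
\big[\cos(\theta/2)+\sin(\theta/2)\,\sigma_0^+\big]|\varnothing_S\rangle,\qquad 0<S_{\rm bin}\big(\sin^2(\theta/2)\big)<\Delta S_2(0),
$$

*and any bath (3) with $w>0$. Then the QME occurs, and $\Delta S_2(t)/\Delta S_1(t)\to0$.*

*Proof.* The initial order holds because $\Delta S_1(0)=S_{\rm bin}(\sin^2(\theta/2))$. In this range of $\alpha$ we have $\gamma_*>1$, so we fix $1<\gamma<\gamma_*$.

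The asymmetry equals the entropy of $\rho_{S,Q}$ minus that of $\rho_S$. The Fannes–Audenaert inequality [14] bounds this difference by $T\ln(2^{|S|}-1)+S_{\rm bin}(T)$, where $T=\frac12\|\rho_S-\rho_{S,Q}\|_1$. Theorem 1 therefore gives $\Delta S_2(t)=O(t^{-\gamma}\ln t)$.

In preparation 1, the empty component of the bath leads to a state with at most one particle. Theorem 1 applies to the other component. By linearity,

$$
\langle\varnothing_S|\sigma_0^-\rho_S(t)|\varnothing_S\rangle=\tfrac12w\sin\theta\;G(t)+O(t^{-\gamma}). \tag{8}
$$

The norm $\|\rho_S-\rho_{S,Q}\|_1$ is at least twice the modulus of this element. Pinsker's inequality $\Delta S\ge\frac12\|\rho_S-\rho_{S,Q}\|_1^2$ and (7) then give $\Delta S_1(t)\ge1/(Ct)$ for all large $t$. ∎

For a single spin we can find the asymptotics exactly, keeping the mean filling of the bath at one half. For $0\le\lambda<1$, put

$$
\nu=\frac{1+\lambda}2,\qquad w=\frac{\lambda}{1+\lambda},\qquad \varrho_\nu=\nu|{\uparrow}\rangle\langle{\uparrow}|+(1-\nu)|{\downarrow}\rangle\langle{\downarrow}|,
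$$

and prepare

$$
\rho_S=\varrho_\nu+c\,\sigma^++c^*\sigma^-,\qquad \rho_B=w|\varnothing\rangle\langle\varnothing|+(1-w)\varrho_\nu^{\otimes L_B}, \tag{9}
$$

with $0<|c|^2\le\nu(1-\nu)$. This bath has the form (3) with binomial $p_m$. Its mean filling is $(1-w)\nu=1/2$, and $4\,\mathrm{Var}(Q_B)/L_B^2\to\lambda$. Thus $\lambda$ is the normalized charge variance.

**Theorem 3 (sharp criterion).** *Let $H$ be as in (6), with $1/2<\alpha<29/26$ and $S=\{0\}$. Every preparation (9) relaxes to $\rho_S=\mathbb 1/2$, and*

$$
\Delta S(t)=2w^2|c|^2\,|G(t)|^2+o(1/t). \tag{10}
$$

*For two such preparations with $\Delta S_1(0)<\Delta S_2(0)$, the QME occurs if $w_1|c_1|>w_2|c_2|$. It does not occur if $w_1|c_1|<w_2|c_2|$.*

*Proof.* Here $\gamma_*>1/2$, so we fix $1/2<\gamma<\gamma_*$. As in (8), the coherence is $c(t)=wc\,G(t)+O(t^{-\gamma})$.

By charge conservation, only the part $\varrho_\nu$ of $\rho_S$ contributes to $\langle n_0(t)\rangle$. The state $\varrho_\nu^{\otimes\Lambda}$ is a function of $Q$ and hence stationary. Therefore

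$$
\langle n_0(t)\rangle=(1-w)\nu+w\nu|G(t)|^2=\tfrac12+x,\qquad x=\tfrac\lambda2|G(t)|^2 .
$$

Both $x$ and $c(t)$ tend to zero, so $\rho_S(t)\to\mathbb 1/2$. The function $S_{\rm bin}(\frac12+x)=\ln2-2x^2+O(x^4)$ is analytic in $x^2$ near zero, which gives

$$
\Delta S=S_{\rm bin}\big(\tfrac12+x\big)-S_{\rm bin}\Big(\tfrac12+\sqrt{x^2+|c(t)|^2}\Big)=2|c(t)|^2\big[1+O(1/t)\big].
$$

This proves (10). The criterion follows from the lower bound on $t|G(t)|^2$. ∎

For a pure spin, $|c|^2=(1-\lambda^2)/4$. The initial asymmetry $S_{\rm bin}((1+\lambda)/2)$ then decreases with $\lambda$, while

$$
\Delta S(t)=\frac{\lambda^2(1-\lambda)}{2(1+\lambda)}\,|G(t)|^2+o(1/t).
$$

The prefactor increases up to $\lambda_*=(\sqrt5-1)/2$ and decreases afterwards. Every pair with $\lambda_2<\lambda_1\le\lambda_*$ shows the QME, and no pair with $\lambda_*\le\lambda_2<\lambda_1$ does. These thresholds are independent of $g$ and $H_{\rm int}$.

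For fixed $|c|$, Eq. (10) confirms the trend reported in Ref. [6], that a lower variance gives faster relaxation. The trend is not a general rule, however. A bath with equal weights at fillings $\eta$ and $1-\eta$ has normalized variance $(1-2\eta)^2$, which can be almost maximal. By Theorem 2, it still relaxes the subsystem faster at late times than a bath (9) with arbitrarily small $\lambda>0$.

Moreover, a variance of order $L_B$ has no effect in the thermodynamic limit when $\alpha>1$. All half-filled baths (3) with such a variance converge locally to the maximally mixed state, and the infinite-volume dynamics is quasi-local [15].

The baths may also be pure. Write (3) as $\sum_mP_m\Pi_m^B/D_m$ and replace it by $\sum_m\sqrt{P_m}|\phi_m\rangle$, with independent Haar-random $|\phi_m\rangle$ in each sector. The expectation of any bath operator of norm at most one keeps its mean. Its variance is at most $\sum_{(m,m')\ne(0,0)}P_mP_{m'}/\max(D_m,D_{m'})$, which tends to zero. At each $t$, the theorems thus hold for these pure baths with probability tending to one.

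## IV. Conclusion

We have proved U(1) symmetry restoration for chains with arbitrary finite-range charge-conserving terms and a power-law density interaction. This turns the sector engineering of Ref. [6] into a theorem that holds at all late times in the thermodynamic limit. It identifies the polarized weight as the control parameter and gives the threshold for the QME in a family with a common final state.

The result has limits. It does not cover strictly finite-range Hamiltonians, or the $1/r$ hopping simulated in Ref. [6]. Generic members of our class are expected to be non-integrable, but we neither use nor prove this for a particular member. The slow baths have macroscopic charge fluctuations. We give no numerical estimate of $t_M$, and we do not expect the exponent (4) or the range of $\alpha$ to be optimal.

## Appendix A: Freezing of distant spins

Throughout, $L$ is large, $\langle z\rangle=1+|z|$, and constants $C$ are independent of $L$, $t$ and the radii $r,R$. An operator $X$ has charge $q$ if $[Q,X]=qX$, and is neutral if $q=0$. We write $X(t)=e^{iHt}Xe^{-iHt}$.

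Let $\Pi_k$ project on total charge $k$, where $\eta/2\le k/|\Lambda|\le1-\eta/2$. Define

$$
\langle X,Y\rangle=\frac{\mathrm{Tr}(\Pi_kX^\dagger Y)}{\mathrm{Tr}\,\Pi_k},\qquad \|X\|_2^2=\langle X,X\rangle .
$$

The *pattern* of a matrix unit $|n\rangle\langle n'|$ in the occupation basis is the vector $n-n'$. We use three facts.

**(N1)** Left or right multiplication by a neutral $B$ increases $\|\cdot\|_2$ by at most a factor $\|B\|$. Neutral unitaries preserve the norm. For neutral Hermitian $B$, $\langle X,[B,Y]\rangle=\langle[B,X],Y\rangle$. All three statements follow from $[B,\Pi_k]=0$.

**(N2)** Operators with no pattern in common are orthogonal.

**(N3)** Let $T=\sum_xT_x$, where $T_x$ is neutral, acts on $W_x$, and has zero diagonal. If $O$ has charge $q$, with $|q|\le|S|$ and $\|O\|\le1$, then

$$
\|[T,O]\|_2\le C\Big(\sum_x\|T_x\|^2\Big)^{1/2}.
$$

To see this, split the sum into $b+1$ classes with disjoint windows. By (N2), the right side bounds $\|T\|_2$ in every charge sector. Then use $\|OT\|_2\le\|T\|_2$, together with $O\Pi_kO^\dagger\le\Pi_{k+q}$ and $\mathrm{Tr}\,\Pi_{k+q}\le C\,\mathrm{Tr}\,\Pi_k$.

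Let $A$ be a matrix unit on $S$, of charge $q$. Fix $t\ge1$ and a radius $r$. Put $v=r/t$ and $f(s)=r+vs$ for $0\le s\le t$. We switch on the local terms behind the moving front $f(s)$:

$$
H_s=H_V+\sum_{|x|\le f(s)}h_x,\qquad \dot O(s)=i[H_s,O(s)],\qquad O(0)=A .
$$

The operator $O(s)$ has charge $q$ and norm one. It commutes with $n_z$ for $|z|>f(s)+b$, and we call these sites frozen.

Let $\chi_y(s)$ be the maximum of $\|[B,O(s)]\|_2$ over neutral matrix units $B$ on $W_y$. Expanding in matrix units gives $\|[h_y,O(s)]\|_2\le C\chi_y(s)$. Finally, put

$$
\epsilon=t^2r^{-\alpha-1/2}+t^3r^{-2}Z_r^{1/2},\qquad Z_r=\sum_{1\le d\le r}d^{1-2\alpha}.
$$

**Lemma 1.** *There is a constant $v_0$ such that, for $v\ge v_0$ and $s\le t$,*

$$
\Big(\sum_{|y|>f(s)}\chi_y(s)^2\Big)^{1/2}\le\frac{C\epsilon}t,\qquad \|[H-H_s,O(s)]\|_2\le\frac{C\epsilon}t,\qquad \|A(s)-O(s)\|_2\le C\epsilon. \tag{A1}
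$$

*Proof. Step 1: smooth charges move slowly.* For a real function $u$, let $N(u)=\sum_zu(z)n_z$, and let $\mathrm{osc}_xu$ be the oscillation of $u$ on $W_x$. The operator $X=[N(u),O]$ obeys

$$
\dot X=i[H_s,X]+i\big[[N(u),H_s],O\big].
$$

We have $[N(u),H_V]=0$. Since $h_x$ is neutral, $[N(u),h_x]$ has norm at most $C\,\mathrm{osc}_xu$, and its diagonal is zero. By (N1) and (N3),

$$
\|[N(u),O(s)]\|_2\le\|[N(u),A]\|+C\int_0^s\Big(\sum_{|x|\le f(s')}(\mathrm{osc}_xu)^2\Big)^{1/2}ds'. \tag{A2}
$$

*Step 2: an inequality for $\chi_y$.* Let $B=|a\rangle\langle a'|$ be a neutral matrix unit on $W_y$. Then $[H_V,B]=(N(u)+e)B$ for a real constant $e$, where

$$
u(z)=\sum_{z'\in W_y}(a_{z'}-a'_{z'})V(z-z').
$$

The coefficients in this sum add up to zero, so

$$
|u(z)|\le C\langle z-y\rangle^{-1-\alpha},\qquad \mathrm{osc}_xu\le C\langle x-y\rangle^{-2-\alpha}. \tag{A3}
$$

Let $H_\perp$ be $H_s$ without the terms $h_x$ with $|x-y|\le b$. By the Jacobi identity, $Y=[B,O]$ obeys

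$$
\dot Y=i[H_\perp,Y]-i(N(u)+e)Y-i[N(u),O]B+i\sum_{\substack{|x-y|\le b\\ |x|\le f(s)}}[B,[h_x,O]].
$$

The first two terms generate multiplication by neutral unitaries and so preserve the norm. We bound the third term by (A2) and (A3), using

$$
\sum_{|x|\le f}\langle x-y\rangle^{-4-2\alpha}\le C\langle(|y|-f)_+\rangle^{-3-2\alpha}.
$$

Also, $\chi_y(0)=0$ unless $W_y$ meets $S$. With $d=|y|-f(s)$, integration gives

$$
\chi_y(s)\le Ct\langle y\rangle^{-1-\alpha}+CF(d)+C\int_0^s\sum_{\substack{|x-y|\le b\\ |x|\le f(s')}}\chi_x(s')\,ds', \tag{A4}
$$

where $F(d)=\int_0^t\sigma\,\langle(d+v\sigma)_+\rangle^{-3/2-\alpha}\,d\sigma$. Because $\alpha>1/2$,

$$
F(d)\le\begin{cases}Cv^{-2}\langle d\rangle^2,&d\le0,\\ C\min\big(v^{-2}\langle d\rangle^{1/2-\alpha},\;t^2\langle d\rangle^{-3/2-\alpha}\big),&d>0.\end{cases} \tag{A5}
$$

*Step 3: closing the inequality.* Let $M$ be the supremum of $e^{|y|-f(s)}\chi_y(s)$ over $s\le t$ and $|y|\le f(s)$. For every $y$, the last term of (A4) is at most $CMv^{-1}e^{-d}$. We choose $v_0$ so that this is at most $\frac12Me^{-d}$.

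For $d\le0$ we have $|y|+|d|\ge r$, and hence $e^d\langle y\rangle^{-1-\alpha}\le Cr^{-1-\alpha}$. Multiplying (A4) by $e^d$ and taking the supremum yields

$$
M\le C\big(tr^{-1-\alpha}+v^{-2}\big).
$$

Now square (A4) and sum over $d>0$. Use the first entry of the minimum in (A5) for $d\le r$ and the second for $d>r$. The result is

$$
\sum_{|y|>f(s)}\chi_y^2\le C\big(t^2r^{-1-2\alpha}+v^{-4}Z_r+t^4r^{-2-2\alpha}+M^2\big).
$$

Since $t^4r^{-2-2\alpha}=v^{-4}r^{2-2\alpha}\le Cv^{-4}Z_r$, this proves the first bound in (A1).

*Step 4: the truncation error.* If $|y|>f(s)+2b$, all sites of $W_y$ are frozen, so the diagonal part of $h_y$ commutes with $O(s)$. Each pattern of $[h_y,O(s)]$, restricted to the frozen sites, is therefore nonzero and supported in $W_y$. By (N2), such commutators with disjoint windows are orthogonal.

Only $O(b)$ other values of $y$ occur in $H-H_s$. The second bound in (A1) thus follows from the first. The third follows from (N1) and Duhamel's formula,

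$$
A(s)-O(s)=i\int_0^se^{iH(s-s')}[H-H_{s'},O(s')]\,e^{-iH(s-s')}\,ds'. \tag{A6}
$$

∎

In a correlation function the error enters only at second order.

**Lemma 2.** *If $E$ is a matrix unit on $S$, $v\ge4v_0$ and $r>4b$, then $|\langle E,A(t)-O(t)\rangle|\le C\epsilon^2$.*

*Proof.* By (A6), we must integrate $\langle E(s-t),[H-H_s,O(s)]\rangle$ over $0\le s\le t$. Apply Lemma 1 to $E$, with $-H$ in place of $H$ and $r/4$ in place of $r$. This gives an operator $E'$ within $C\epsilon$ of $E(s-t)$ that commutes with $n_z$ for $|z|>r/2+b$. Replacing $E(s-t)$ by $E'$ changes the integrand by at most $C\epsilon^2/t$.

For $|y|>f(s)+2b$, the operators $E'$ and $[h_y,O(s)]$ are orthogonal by Step 4.

For each of the $O(b)$ remaining values of $y$, write $\langle E',[h_y,O]\rangle=\langle[h_y,E'],O\rangle$. By Lemma 1, $\|[h_y,E']\|_2\le C\epsilon/t$. All patterns of $[h_y,E']$ are nonzero on $W_y$. The component of $O$ with such patterns has squared norm at most

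$$
\sum_{z\in W_y}\|[n_z,O]\|_2^2\le C\chi_y^2\le C\epsilon^2/t^2 .
$$

These terms therefore contribute at most $C\epsilon^2/t^2$. Integration over $s$ proves the lemma. ∎

## Appendix B: Dephasing by distant spins

Put $\beta=2/(2\alpha-1)$, which exceeds $3/2$. For a small fixed $\delta>0$, choose

$$
R=t^{\beta-\delta},\qquad r=t^{\beta-2\delta}.
$$

For large $t$, the hypotheses of Lemma 2 hold and $R\ge6r$.

**Lemma 3.** *If $q\ne0$, then for every $\gamma>0$ and all large $t$,*

$$
\limsup_{L\to\infty}\,\max_k\,|\langle E,O(t)\rangle|\le Ct^{-\gamma}.
$$

*Proof.* The quantity $\langle E,O(t)\rangle$ is the average of $\langle n|E^\dagger O(t)|n\rangle$ over uniformly random configurations $n$ with $k$ particles. We condition on the occupations at $|z|\le R$.

*Step 1: multipole expansion.* The spins at $|y|>R$ are frozen. They enter only through the potential $\varphi(z)=\sum_{|y|>R}V(z-y)n_y$ on $I=\{|z|\le3r\}$, because the occupations outside $I$ commute with $A$ and with every $H_s$.

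Write $O[\varphi]$ for the resulting operator on $|z|\le R$. Conservation of the charge in $I$ and Duhamel's formula give, for any constant $\varphi_0$,

$$
O[\varphi+\varphi_0]=e^{iqt\varphi_0}O[\varphi],\qquad \|O[\varphi]-O[\varphi']\|\le2t\sum_{z\in I}|\varphi(z)-\varphi'(z)|. \tag{B1}
$$

Let $\tau_j$ be the Taylor coefficients of $(1-\xi)^{-\alpha}$, and put $\Phi_j=g\sum_{|y|>R}|y|^{-\alpha}y^{-j}n_y$. For fixed $K\ge1$ and $z\in I$,

$$
\varphi(z)=\Phi_0+\sum_{j=1}^K\tau_j\Phi_jz^j+O\big(R\,(r/R)^{K+1}\big).
$$

By (B1), the remainder changes $O[\varphi]$ by at most $C\,trR\,t^{-\delta(K+1)}$. We fix $K$ so that this is $O(t^{-\gamma})$. Then

$$
\langle n|E^\dagger O(t)|n\rangle=e^{iqt\Phi_0}\,\Gamma(\Phi_1,\dots,\Phi_K)+O(t^{-\gamma}).
$$

The function $\Gamma$ is defined on $\mathbb R^K$ and depends on the conditioned occupations. It satisfies $|\Gamma|\le1$ and has Lipschitz constant at most $Ctr^{K+1}$. For large $t$, we also have $|\Phi_j|\le CR^{-\alpha}\le1$ for $j\ge1$.

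*Step 2: Fourier approximation.* Multiply $\Gamma$ by a fixed smooth cutoff that equals one on $[-1,1]^K$ and vanishes outside $[-2,2]^K$. Extend the product $2\pi$-periodically. Its Fejér mean of order $N_*$ approximates it uniformly within $Ctr^{K+1}(\ln N_*)/N_*$. This error is $O(t^{-\gamma})$ when $N_*$ is a large enough power of $t$.

The Fejér mean has at most $(2N_*+1)^K$ coefficients, each of modulus at most one. It is therefore enough to show that

$$
\mathbb E\,\exp\Big(i\sum_{|y|>R}\psi(y)n_y\Big),\qquad \psi(y)=g|y|^{-\alpha}\Big(qt+\sum_{j=1}^K\kappa_jy^{-j}\Big), \tag{B2}
$$

is smaller than every power of $t$, uniformly in $\kappa\in\mathbb Z^K$, after $L\to\infty$ at fixed $\kappa$.

*Step 3: a window of small but significant phases.* Let $\mu(\ell)=\max_{\ell\le y\le2\ell}|\psi(y)|$, with $y$ real. This function is continuous and tends to zero as $\ell\to\infty$. If $\mu(R)\le1$, take $\ell=R$. Otherwise take $\ell>R$ with $\mu(\ell)=1$.

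On $[1,2]$, the function $\xi\mapsto\psi(\ell\xi)$ lies in the span of $\xi^{-\alpha},\dots,\xi^{-\alpha-K}$. All norms on this fixed finite-dimensional space are equivalent. Hence the derivative of the function is at most $C\mu(\ell)$ in modulus, and its first coefficient satisfies $|gq|\,t\ell^{-\alpha}\le C\mu(\ell)$.

The derivative bound shows that $|\psi|\ge\mu(\ell)/2$ at $\ell/C$ or more integers in $(\ell,2\ell]$. In both cases, $|\psi|\le1$ on this window and

$$
\sum_{\ell<y\le2\ell}\psi(y)^2\ge C^{-1}\min\big(R,\;t^2R^{1-2\alpha}\big)\ge C^{-1}t^{\delta'}, \tag{B3}
$$

where $\delta'=\min(\beta-\delta,\,(2\alpha-1)\delta)>0$.

*Step 4: averaging.* The conditioned distribution of the distant spins is invariant under permutations. Pair each $y\in(\ell,2\ell]$ with $y'=L-y$, and average (B2) over the independent exchanges $y\leftrightarrow y'$. Its modulus is then at most

$$
\mathbb E\prod_{\ell<y\le2\ell}\Big[1-\mathbf 1_{n_y\ne n_{y'}}\Big(1-\Big|\cos\frac{\psi(y)-\psi(y')}2\Big|\Big)\Big].
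$$

As $L\to\infty$, we have $\psi(y')\to0$. The finitely many occupations in the product become independent Bernoulli variables, with density bounded away from 0 and 1, uniformly in $k$. The limit superior is therefore at most $\exp(-C^{-1}\sum\psi(y)^2)$. By (B3), this is at most $\exp(-t^{\delta'}/C)$. ∎

**Proof of Theorem 1.** It suffices to treat one sector with $\eta\le m/L_B\le1-\eta$, with a bound uniform in $m$. The entries of $\rho_S(t)-\rho_{S,Q}(t)$ are expectations of $A(t)$ for matrix units $A$ of nonzero charge.

Expand $\rho_S$ in matrix units $E^\dagger=|a\rangle\langle a'|$, and put $k=m+\sum_za_z$. Then $E^\dagger\otimes\Pi^B_m=\Pi_kE^\dagger$, so

$$
\mathrm{Tr}\Big[\Big(E^\dagger\otimes\frac{\Pi_m^B}{D_m}\Big)A(t)\Big]=\frac{\mathrm{Tr}\,\Pi_k}{D_m}\,\langle E,A(t)\rangle .
$$

The ratio of binomial coefficients is bounded by a constant that depends on $S$ and $\eta$. Lemmas 2 and 3 thus bound each term by $C(\epsilon^2+t^{-\gamma})$.

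Using $Z_r\le Cr^{\max(0,\,2-2\alpha)}\ln r$, we find

$$
\epsilon\le Ct^{O(\delta)}\Big[t^{-\frac{3-2\alpha}{2\alpha-1}}+t^{-\frac{\min(7-6\alpha,\;5-4\alpha)}{2\alpha-1}}\Big].
$$

Since $5-4\alpha\ge\min(3-2\alpha,\,7-6\alpha)$, this gives $\epsilon^2\le Ct^{-\gamma_*+O(\delta)}$. Choosing $\delta$ small proves (5) for large $t$. Bounded times are absorbed into $C$. ∎

## Appendix C: Generic interactions

We use the category argument familiar from Simon [16]. For $\Psi\in\mathfrak B$, the infinite-volume dynamics exists and the local operators form a core for its generator (Ref. [15], Theorem 6.2.4). By the Trotter–Kato theorem, $A(t)$ depends continuously on $\Psi$, uniformly on bounded time intervals.

Let $\mathrm{tr}$ denote the tracial state. For a charged local matrix unit $A$, put

$$
\mathcal W_T(\Psi)=\frac1T\int_0^T|\mathrm{tr}(A^\dagger A(t))|^2\,dt .
$$

By Wiener's theorem, $\mathcal W_T$ converges to the sum of the squared atoms of the spectral measure of $A$. This measure is therefore atomless exactly on the set $\bigcap_j\bigcup_{T>j}\{\mathcal W_T<1/j\}$, which is a $G_\delta$.

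Finite-range interactions are dense in $\mathfrak B$. Adding $H_V$ with $\alpha=11/10$ and small $g$ is a small perturbation in this space. By Theorem 1 with binomial $p_m$, the perturbed interaction belongs to the set above, which is therefore dense.

Now intersect over the countably many $A$ and apply Baire's theorem. On the resulting dense $G_\delta$ set, each $\mathrm{tr}(E^\dagger A(t))$ is the Fourier transform of an atomless measure, so its mean square in time vanishes. The time average of $\|\rho_S-\rho_{S,Q}\|_1$ thus tends to zero. Continuity of the entropy gives the Corollary. ∎
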